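# A first-order proof of the Chen–Pouzo theorem on sieve Wald and QLR inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Pouzo (2015) proved that plug-in penalized sieve minimum distance estimators are asymptotically normal, and that the scaled sieve quasi likelihood ratio is asymptotically chi-square, whether or not the functional is root-$n$ estimable. We deduce both statements from one elementary inequality. The proof never identifies the second-order term of the criterion, and it needs no separate rate theory for the restricted estimator. It removes one hypothesis of the original theorem and weakens another. Bootstrap validity follows by substitution.

## 1. Known results and what is new

Chen and Pouzo [CP] study a parameter identified by $E[\rho(Z,\alpha_0)\mid X]=0$. The residual $\rho$ may be nonsmooth and the problem may be ill-posed. Their main result has two parts: asymptotic normality of the plug-in estimator of a scalar functional (Theorem 4.1), and the chi-square limit of the sieve quasi likelihood ratio, or QLR (Theorem 4.3).

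The simplest proof I know is the one in their supplement.

- Convergence rates are taken from Chen and Pouzo (2012).
- Normality is proved by perturbing the estimator along a Riesz representer, as in Shen (1997) and Ai and Chen (2003).
- The QLR is then sandwiched between two second-order expansions, one at the unrestricted estimator and one at the restricted estimator.

The sandwich appears in Murphy and van der Vaart (1997, 2000); see also Shen and Shi (2005). The 2000 paper already derives both limit laws from a quadratic expansion of a profile likelihood. Chen, Pouzo and Powell (2019) and Chen, Liao and Wang (2023) extend the results of [CP] to other criteria and sieves. Andresen and Spokoiny (2014) give finite-sample profile expansions under different assumptions.

The sandwich needs two extra inputs: the limit of the second-order coefficient, and control of the restricted estimator. Theorem 4.3 assumes both, and [CP] verify them separately.

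**The new argument.** Let $F$ be the rescaled criterion and let $s$ be the rescaled functional plus the score. Along the Riesz direction, $s$ has slope $1$ and $F$ has slope $2s$. So $F-s^2$ has slope zero. If we cover a bounded distance in $k$ equal steps, the second-order errors sum to $O_P(1/k)$, whatever their coefficient is. This gives the following savings.

| In [CP] | Here |
|---|---|
| Separate arguments for normality and the QLR (Lemmas B.1, B.2; proofs of Theorems 4.1, 4.3) | One inequality, (4) |
| Curvature condition on $B_n$ (verified through Assumption B and Lemma A.5(2)) | Not needed |
| Rates for unrestricted, restricted and bootstrap estimators (Lemmas 3.2, A.1; Proposition B.1) | One bound on a sublevel set |
| A second proof for the bootstrap (Lemma B.3; Theorem 5.3) | Substitution into the theorem |

Summing small steps is the idea behind integral envelope theorems (Milgrom and Segal, 2002). Iterated least favourable steps are used, for another purpose, by van der Laan and Gruber (2016). I have not seen the device used to remove the second-order analysis from a sieve QLR theorem. No lemma of [CP] is used below.

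**Conventions.** Objects depend on $n$, often without an index. "Wpa1" means with probability tending to one. Estimators, statistics and the suprema in the hypotheses are taken to be measurable. Auxiliary random choices need only be defined wpa1, and for them $o_P$ and $O_P$ refer to outer probability.

## 2. The lemma

Let $S$ be a subset of a vector space and let $w$ be a vector. Let $F,s:S\to\mathbb R$ be random functions with $\inf_S F=0$. Call a random point $\alpha\in S$ **low** if $F(\alpha)=O_P(1)$. Define the profile
$$p(r)=\inf\{F(\alpha):\alpha\in S,\ s(\alpha)=r\},\qquad \inf\emptyset=\infty .$$

**Lemma.** *Suppose there is $0\le C=O_P(1)$ such that, for every low $\alpha$ and every random $t=O_P(1)$:*

- **(H0)** *wpa1, the segment from $\alpha-tw$ to $\alpha+tw$ lies in $S$, and $s$ is continuous on it;*
- **(H1)** $s(\alpha+tw)=s(\alpha)+t+o_P(1)$;
- **(H2)** $F(\alpha+tw)\le F(\alpha)+2t\,s(\alpha)+Ct^2+o_P(1)$.

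*Then, for every low $\alpha$ and every random $r=O_P(1)$,*
$$s(\alpha)^2\le F(\alpha)+o_P(1)\qquad\text{and}\qquad p(r)=r^2+o_P(1).\tag{1}$$

*Proof.* Let $\alpha$ be low and put $R=F-s^2$. For fixed $h>0$, take $t=-h\operatorname{sign}s(\alpha)$ in (H2). Since $F\ge0$,
$$2h|s(\alpha)|\le F(\alpha)+Ch^2+o_P(1).\tag{2}$$
In particular $s(\alpha)=O_P(1)$.

*One step.* Let $d=O_P(1)$. By (H1) at $t=d\pm1$ and the intermediate value theorem, wpa1 some $\beta=\alpha+tw$ with $|t-d|\le1$ satisfies $s(\beta)=s(\alpha)+d$. By (H1) again, $t=d+o_P(1)$. So (H2) shows that $\beta$ is low and
$$R(\beta)\le R(\alpha)+(C-1)d^2+o_P(1).\tag{3}$$

*Many steps.* Fix an integer $k\ge1$ and take $k$ successive steps with $d=(r-s(\alpha))/k$. The last point has $s=r$. Adding the $k$ inequalities (3) gives
$$p(r)-r^2-R(\alpha)\le G/k+o_P(1),\qquad G=C\,(r-s(\alpha))^2=O_P(1).$$
Neither the left side nor $G$ depends on $k$. The probability that the left side exceeds $2\varepsilon$ therefore has upper limit at most $\inf_k\limsup_n P(G>k\varepsilon)=0$. That is,
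$$\boxed{\,p(r)-r^2\le F(\alpha)-s(\alpha)^2+o_P(1).\,}\tag{4}$$

Taking $r=0$ and using $p\ge0$ gives the first claim. Taking $\alpha$ with $F(\alpha)\le1/n$ gives $p(r)\le r^2+o_P(1)$. Hence a point with $s=r$ and $F\le p(r)+1/n$ exists wpa1 and is low. The first claim at that point gives $r^2\le p(r)+o_P(1)$. ∎

## 3. The theorem

### Setting

The parameter set $\mathcal A$ lies in a normed space with "strong" norm $\|\cdot\|_s$. Topological terms refer to $\mathcal A$ with this norm. Put
$$m(X,\alpha)=E[\rho(Z,\alpha)\mid X],\qquad Q(\alpha)=E[m(X,\alpha)'\Sigma(X)^{-1}m(X,\alpha)],$$
and let $\hat Q\ge0$ be the sample criterion. The weight $\Sigma(x)$ and the variance $\Sigma_0(x)=\operatorname{Var}(\rho(Z,\alpha_0)\mid X=x)$ have eigenvalues uniformly bounded away from $0$ and $\infty$.

The sieve $\mathcal A_n\subset\mathcal A$ spans a finite-dimensional space $V_n$ and contains an approximation $\pi_n$ to $\alpha_0$. The penalty is $\mathrm{Pen}\ge0$, with weight $0\le\lambda_n\to0$.

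The estimator $\hat\alpha$ minimizes $\hat Q+\lambda_n\mathrm{Pen}$ over $\mathcal A_n$ up to $o_P(1/n)$. For a real functional $\phi$ and a hypothesized value $\phi_n$, the restricted estimator $\tilde\alpha$ does the same subject to $\phi(\alpha)=\phi_n$. As in [CP, §4.3],
$$\mathrm{QLR}(\phi_n)=n\{\hat Q(\tilde\alpha)-\hat Q(\hat\alpha)\}.$$

Write $\dot m[v]$ and $\dot\phi[v]$ for the linear pathwise derivatives at $\alpha_0$. The form
$$\langle v_1,v_2\rangle=E\big[\dot m[v_1]'\,\Sigma^{-1}\dot m[v_2]\big]$$
defines the "weak" seminorm $\|\cdot\|$, which is a norm on $V_n$. Let $\alpha_{0n}$ be the orthogonal projection of $\alpha_0$ on $V_n$. Let $v_n\in V_n$, $v_n\ne0$, be the Riesz representer of $\dot\phi$ on $V_n$. Define
$$\sigma_n^2=\operatorname{Var}\big(\dot m[v_n]'\Sigma^{-1}\rho(Z,\alpha_0)\big),\qquad u=v_n/\sigma_n,\qquad b=\|u\|^2,$$
$$\xi=n^{-1/2}\sum_{i=1}^n\dot m[u](X_i)'\,\Sigma(X_i)^{-1}\rho(Z_i,\alpha_0).$$
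In [CP], $\sigma_n$, $u$ and $\xi$ are written $\|v_n^*\|_{sd}$, $u_n^*$ and $\sqrt n\,\mathbb Z_n$. The eigenvalue bounds give $b\asymp1$, and $b=1$ if $\Sigma=\Sigma_0$. The sequence $\sigma_n$ may diverge.

Let $K=\{\alpha\in\mathcal A:\mathrm{Pen}(\alpha)\le M_0\}$. Let $U\subset K$ be a neighbourhood of $\alpha_0$ (their $\mathcal A_{os}$), and put $S=U\cap\mathcal A_n$. Take positive sequences $\delta_n\to0$, $M_n\to\infty$ and $\tau_n$ such that $\delta_{s,n}=\|\pi_n-\alpha_0\|_s+\tau_n\delta_n\to0$. Set
$$N=\{\alpha\in K\cap\mathcal A_n:\ \|\alpha-\alpha_0\|\le M_n\delta_n,\ \|\alpha-\alpha_0\|_s\le M_n\delta_{s,n}\},$$
and let $I_n=[-4M_n^2\delta_n,\,4M_n^2\delta_n]$.

### Hypotheses

Here $c>0$ is a constant.

**(A) Identification.** $K$ is compact. $Q$ is lower semicontinuous and vanishes only at $\alpha_0$. Uniformly on $K\cap\mathcal A_n$, $\hat Q\ge cQ-o_P(1)$.

**(B) Local bounds.** Uniformly on $S$,
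$$\hat Q(\alpha)\ge c\|\alpha-\alpha_0\|^2-O_P(\delta_n^2),\qquad \|\alpha-\pi_n\|_s\le\tau_n\|\alpha-\pi_n\|.$$
Also $\inf_S\hat Q=O_P(\delta_n^2)$, $\|\pi_n-\alpha_0\|=O(\delta_n)$, and $\lambda_n\mathrm{Pen}$ varies by $o(1/n)$ on $U$.

**(C) The functional.** $\phi$ is continuous, and $\dot\phi[\alpha_{0n}-\alpha_0]=o(\sigma_n/\sqrt n)$. Uniformly over $\beta=\alpha+xu$ with $(\alpha,x)\in N\times I_n$,
$$\phi(\beta)-\phi(\alpha_0)-\dot\phi[\beta-\alpha_0]=o(\sigma_n/\sqrt n).$$

**(D) The criterion.** $\xi\Rightarrow N(0,1)$. For $(\alpha,x)\in N\times I_n$ we have $\alpha+xu\in\mathcal A_n$ and, uniformly,
$$\hat Q(\alpha+xu)-\hat Q(\alpha)\le 2x\{n^{-1/2}\xi+\langle u,\alpha-\alpha_0\rangle\}+B_nx^2+o_P\big(|x|n^{-1/2}+\min\{n^{-1},\delta_n^2\}\big),$$
where $0\le B_n=O_P(1)$.

**Theorem.** *Assume (A)–(D) and $\hat\alpha\in K$ wpa1.*

*(i) The plug-in estimator satisfies*
$$\sqrt n\,\{\phi(\hat\alpha)-\phi(\alpha_0)\}/\sigma_n=-\xi+o_P(1)\Rightarrow N(0,1).$$

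*(ii) Let $\phi_n$ be possibly random, with $\kappa=\sqrt n\{\phi_n-\phi(\alpha_0)\}/\sigma_n=O_P(1)$. If $\tilde\alpha\in K$ wpa1, then*
$$b\cdot\mathrm{QLR}(\phi_n)=(\xi+\kappa)^2+o_P(1).$$
*In particular, under the null $\phi_n=\phi(\alpha_0)$ we have $b\cdot\mathrm{QLR}=\xi^2+o_P(1)\Rightarrow\chi_1^2$, where $b=1$ under optimal weighting.*

### This contains Theorems 4.1 and 4.3 of [CP]

The hypotheses are read off from their Assumptions 3.1–3.6. Their unnamed $o(n^{-1})$ terms are at most $\delta_n^2$ by 3.4(iii).

- (A) is contained in 3.1, 3.2(iii) and 3.3(ii).
- In (B), the inequality with $\tau_n$ is the definition of their measure of ill-posedness. The rest is 3.4(ii)–(iv), together with 3.3(i), which says $\hat Q(\pi_n)\le c_0Q(\pi_n)+o_P(1/n)$.
- (C) is 3.5(ii)–(iii), with the continuity assumed in their §3.2.
- (D) is 3.6, keeping only the upper bound and absorbing its $o_P(x^2)$ term into $B_nx^2$.

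They choose $M_0$ so that $\hat\alpha\in K$ wpa1. This is possible because 3.2(i)–(ii) and 3.3(i) give, wpa1,
$$\hat Q(\hat\alpha)+\lambda_n\mathrm{Pen}(\hat\alpha)\le\hat Q(\pi_n)+\lambda_n\mathrm{Pen}(\pi_n)+o_P(1/n)\le\text{const}\cdot\lambda_n.\tag{5}$$

Their Theorem 4.3 further assumes $B_n-b=o_P(1)$ and $\tilde\alpha\in N$ wpa1. We drop the first condition. Of the second we keep only $\tilde\alpha\in K$, which is automatic when the penalty is bounded by $M_0$.

## 4. Proof of the theorem

**Step 1: localization.** Let $\alpha\in S$ be any random point with $\hat Q(\alpha)=O_P(\delta_n^2)$. By (B),
$$\|\alpha-\alpha_0\|=O_P(\delta_n),\qquad \|\alpha-\alpha_0\|_s\le\|\pi_n-\alpha_0\|_s+\tau_n\|\alpha-\pi_n\|=O_P(\delta_{s,n}).$$
So $\alpha\in N$ wpa1.

For large $n$, the point $\pi_n$ lies in $N$ and in the interior of $U$. By (D), $\pi_n+xu\in S$ for small $x>0$, and (B) then gives $\|u\|_s\le\tau_n\|u\|$. So if $x=O_P(\delta_n)$, the segment from $\alpha-xu$ to $\alpha+xu$ is within strong distance $O_P(\delta_{s,n})$ of $\alpha_0$. Wpa1 it lies in $\mathcal A_n$ by (D), and hence in $S$.

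**Step 2: $n^{-1/2}=O(\delta_n)$.** Choose $\alpha\in S$ with $\hat Q(\alpha)\le\inf_S\hat Q+\delta_n^2$, and apply (D) with $x=-\delta_n\operatorname{sign}\xi$. By Step 1,
$$-\delta_n^2\le-2\delta_nn^{-1/2}|\xi|+O_P(\delta_n^2)+o_P(\delta_nn^{-1/2}).$$
Thus $|\xi|\le O_P(\sqrt n\,\delta_n)+o_P(1)$. Since $\xi\Rightarrow N(0,1)$, no subsequence of $\sqrt n\,\delta_n$ tends to $0$.

**Step 3: the lemma applies.** Put
$$F=bn\big(\hat Q-\inf_S\hat Q\big),\qquad s(\alpha)=\xi+\frac{\sqrt n\{\phi(\alpha)-\phi(\alpha_0)\}}{\sigma_n},\qquad w=\frac{u}{b\sqrt n}.$$
Let $\alpha$ be low and $t=O_P(1)$. By Step 2, $\hat Q(\alpha)=O_P(\delta_n^2)$ and $x=t/(b\sqrt n)=O_P(\delta_n)$. Step 1 and the continuity of $\phi$ give (H0), and $(\alpha,x)\in N\times I_n$ wpa1.

For $\beta\in V_n$, Riesz representation and orthogonality give
$$\dot\phi[\beta-\alpha_{0n}]=\langle v_n,\beta-\alpha_{0n}\rangle=\sigma_n\langle u,\beta-\alpha_0\rangle .$$
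Since $\sqrt n\langle u,w\rangle=1$, condition (C) yields
$$s(\alpha+tw)=\xi+\sqrt n\langle u,\alpha-\alpha_0\rangle+t+o_P(1).\tag{6}$$
Subtracting the case $t=0$ gives (H1). Multiplying (D) by $bn$ and using (6) at $t=0$ gives (H2), with $C=B_n/b$.

**Step 4: conclusion.** Put $r=\xi+\kappa$, so that the constraint $\phi=\phi_n$ reads $s=r$. (For part (i), ignore the restricted problem.) By the lemma, $p(r)=r^2+o_P(1)$.

Each minimization problem therefore has a feasible point in $S$ at which $\hat Q+\lambda_n\mathrm{Pen}=o_P(1)$. So $\hat Q=o_P(1)$ at both estimators, and by (A), $Q=o_P(1)$ there too. The function $Q$ is bounded away from zero on the compact set $K\setminus\operatorname{int}U$. Hence both estimators lie in $S$ wpa1.

The penalty term varies by $o(1/n)$ on $S$, so
$$F(\hat\alpha)=o_P(1),\qquad F(\tilde\alpha)=p(r)+o_P(1).$$
The first half of (1) gives $s(\hat\alpha)=o_P(1)$, which is (i). The second gives
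$$b\cdot\mathrm{QLR}(\phi_n)=F(\tilde\alpha)-F(\hat\alpha)=r^2+o_P(1),$$
which is (ii). ∎

The proof is unchanged if the restricted minimization omits the penalty, as in [CP, (2.13)].

## 5. Consequences

### The bootstrap

Multiply the residuals by bootstrap weights with mean $1$ and limiting variance $\sigma_\omega^2>0$. This turns $\hat Q,\xi$ into $\hat Q^*,\xi^*$. Let $\hat\alpha^*$, $\tilde\alpha^*$ and $\mathrm{QLR}^*$ be the resulting estimators and statistic, with constraint $\phi=\phi(\hat\alpha)$. Put $\zeta=\xi^*-\xi$. Orders of magnitude now refer to the joint law of data and weights.

**(E)** The criterion $\hat Q^*$ satisfies the lower bounds in (A) and (B), and the inequality in (D) with $\xi^*$ and some $0\le B_n^*=O_P(1)$. Also $\hat Q^*(\hat\alpha)=O_P(\delta_n^2)$, and $\hat\alpha^*,\tilde\alpha^*\in K$ wpa1. The law of $\zeta/\sigma_\omega$ given the data tends to $N(0,1)$ in probability.

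Assumptions A.1 and Boot.3 of [CP] supply (E). Their conditional orders imply joint orders by taking expectations. The lower bounds follow by combining A.1(ii)–(iii) with (A) and (B). Since $\hat\alpha$ is feasible in both bootstrap problems, A.1(i) and (5) bound both penalties by a constant wpa1. As in [CP], $M_0$ is taken at least that large.

**Corollary.** *Under (A)–(E), with $\hat\alpha\in K$ wpa1,*
$$\sqrt n\{\phi(\hat\alpha^*)-\phi(\hat\alpha)\}/\sigma_n=-\zeta+o_P(1),\qquad b\cdot\mathrm{QLR}^*=\zeta^2+o_P(1).$$

*Proof.* The conclusion of Step 2 is deterministic and is already established. Apart from that step, the expansions in the theorem use only $\xi=O_P(1)$. We have $\xi^*=O_P(1)$ and, wpa1, $\inf_S\hat Q^*\le\hat Q^*(\hat\alpha)$. So the expansions hold for $\hat Q^*$ and $\xi^*$. Subtract the two versions of (i). Then apply (ii) with $\phi_n=\phi(\hat\alpha)$, for which $\kappa=-\xi+o_P(1)$. ∎

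By Markov's inequality, the remainders are also negligible conditionally on the data. Pólya's theorem, applied along almost surely convergent subsequences, makes the convergence of distribution functions uniform. Uniform distance is unchanged by a common rescaling, so the unknown factor $b$ cancels. When (ii) applies at the true value, we obtain
$$\sup_x\big|P(\mathrm{QLR}^*/\sigma_\omega^2\le x\mid\text{data})-P(\mathrm{QLR}(\phi(\alpha_0))\le x)\big|=o_P(1).$$
This is the conclusion of their Theorem 5.3, without its curvature hypothesis. Cancelling $\sigma_n$ in the same way gives their Theorem 5.2(2), for irregular functionals as well.

### The Wald statistic

By (i), the Wald statistic is asymptotically $\chi_1^2$ under the null whenever $\hat\sigma_n/\sigma_n\to1$ in probability. Variance estimation is separate from the main theorem, and reduces to a short matrix calculation.

Use an orthonormal basis of $V_n$ and operator norms. Let $f$ and $\hat f$ be the gradients of $\phi$ at $\alpha_0$ and $\hat\alpha$. Then $\sigma_n^2=f'\Omega f$, where $\Omega$ has eigenvalues bounded away from $0$ and $\infty$. For nested sieves, $|f|=\|v_n\|$ is bounded away from $0$.

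Let $J_i$ be the Jacobian at $\hat\alpha$ of the estimated conditional mean at $X_i$. For symmetric weights $W_i$, put $\Gamma(W)=n^{-1}\sum_iJ_i'W_iJ_i$. The plug-in estimators of [CP] have the form
$$\hat\sigma_n^2=\hat f'\,\Gamma(\hat\Sigma^{-1})^{-1}\,\Gamma(\hat W)\,\Gamma(\hat\Sigma^{-1})^{-1}\hat f .$$
Their Assumption 4.1(i)–(iii) makes $\hat f-f$, $\Gamma(\Sigma^{-1})-I$ and $\sup_x\|\hat\Sigma(x)-\Sigma(x)\|$ all $o_P(1)$. Suppose also that, for some weights $W_i$,
$$\Gamma(W)=\Omega+o_P(1),\qquad\max_i\|\hat W_i-W_i\|=o_P(1).\tag{7}$$
For any symmetric $\Delta_i$ we have $\|\Gamma(\Delta)\|\le\|\Gamma(I)\|\max_i\|\Delta_i\|$, and $\Gamma(I)=O_P(1)$. Hence $\Gamma(\hat\Sigma^{-1})=I+o_P(1)$ and $\Gamma(\hat W)=\Omega+o_P(1)$. It follows that
$$\hat\sigma_n^2=f'\Omega f+o_P(|f|^2)=\sigma_n^2\{1+o_P(1)\}.$$

For the estimator of their Theorem B.1, (7) holds with $W=\Sigma^{-1}\Sigma_0\Sigma^{-1}$ by that theorem's Assumptions 4.1(iii)–(iv) and B.1.

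For the estimator of their Theorem 4.2, the first half of (7) is Assumption 4.1(v). The second half is the uniform bound used in Step 2a of their proof. Their printed Assumption 4.1(iv) bounds only a conditional mean, and I make no claim for that estimator without the uniform bound.

## 6. Two remarks on the hypotheses

**The curvature hypothesis was redundant.** Under the two-sided Assumption 3.6, (H2) is an equality with $C=B_n/b$. Move from a low point $\alpha$ to the low point $\alpha+w$ and back. The increments of $F$ sum to zero, so
$$0=\{2s(\alpha)+C\}+\{-2(s(\alpha)+1)+C\}+o_P(1).$$
Thus $B_n-b=o_P(1)$ already follows from Assumptions 3.1–3.6.

**The neighbourhood $U$.** I have followed [CP] in taking $U$ to be a strong neighbourhood of $\alpha_0$ on which the penalty is bounded. One could instead read it as a neighbourhood only relative to $K$. Then $\alpha+tw$ may leave $U$, and Assumption 3.4(iv) no longer controls its penalty. Their proof discards that penalty. Under this reading it therefore also needs $\lambda_n\mathrm{Pen}$ to vary only by one of their $o_P(1/n)$ terms over the points $\hat\alpha+tw$ and $\tilde\alpha+tw$, $t=O_P(1)$.

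With the same proviso, Theorems 4.1 and 4.3 follow from (2) and (3), with steps taken in $\mathcal A_n$. Bound (5) and the arguments of Steps 4 and 1 give $\hat\alpha\in N$ wpa1, and Step 2 runs with $\alpha=\hat\alpha$. Put $F=bn\{\hat Q-\hat Q(\hat\alpha)\}$, so that $F\ge-o_P(1)$ at the points above. Then (2) at $\hat\alpha$, for arbitrarily small $h$, gives $s(\hat\alpha)=o_P(1)$.

The extra hypotheses of Theorem 4.3 give $\tilde\alpha\in N$ wpa1 and $C=1+o_P(1)$. One step (3) from $\tilde\alpha$ to the level $s=0$ gives $F(\tilde\alpha)\ge\xi^2-o_P(1)$. One step from $\hat\alpha$ to the level $s=\xi$, together with the minimality of $\tilde\alpha$, gives the reverse bound. So their theorems are recovered under either reading.
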